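\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, url}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cube}{\mathbb{H}}
\newcommand{\cpt}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\codes}{\mathbf{S}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\down}{{\downarrow}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

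\title[Borel complexity of Cuntz semigroups]{Borel complexity for \cstar-algebra invariants: Cuntz semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Borel complexity of isomorphism for Cuntz semigroups.  We prove that isomorphism of countably based $\Cu$-semigroups is Borel bireducible with the complete orbit equivalence relation of a Polish group action, and that the same holds for the relation $\Cu(A)\cong\Cu(B)$ between separable \cstar-algebras.  The previous upper bound was the complete analytic equivalence relation.  The proof replaces a $\Cu$-semigroup by a compact metrizable structure.  For $\Cu(A)$, this structure consists of generalized singular value functions on $A\otimes\cpt$, related by Ky Fan's inequality, and an effectively closed copy of it can be computed from any computably enumerable presentation of $A$.  The upper bound extends to countably based domains with countably many continuous operations.  Finally, we show that it fails without the approximation axiom (O2).
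\end{abstract}

\maketitle

\section*{Introduction}

The Cuntz semigroup $\Cu(A)$ of a \cstar-algebra $A$ records how the positive elements of $A\otimes\cpt$ compare with one another, much as the ordered $K_0$ group does for projections.  It originates in Cuntz's work on dimension functions \cite{Cuntz}, and it became prominent in the classification program when Toms \cite{Toms} used it to distinguish simple nuclear algebras with the same Elliott invariant.  Coward, Elliott, and Ivanescu \cite{CEI} then isolated the category of ordered monoids, now called $\Cu$-semigroups, in which it takes its values.  The strength of the invariant comes at a price: it is usually uncountable and is notoriously hard to describe.  One may therefore wonder whether Cuntz semigroups are harder to classify than the algebras they are meant to tell apart.

Borel reducibility makes this question precise.  Given equivalence relations $E$ and $F$ on standard Borel spaces, $E$ is \emph{Borel reducible} to $F$ if there is a Borel map $g$ such that $x\mathrel{E}y$ exactly when $g(x)\mathrel{F}g(y)$.  Among the orbit equivalence relations of Polish group actions there is a most complicated one, and a relation bireducible with it is called a \emph{complete orbit equivalence relation}.  Isomorphism of separable \cstar-algebras is such a relation: the upper bound is due to Elliott, Farah, Paulsen, Rosendal, Toms, and T\"ornquist \cite{EFPRTT} and the lower bound to Sabok \cite{Sabok}.  Zielinski \cite{Zielinski} later showed that commutative algebras suffice for the lower bound.

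Farah, Toms, and T\"ornquist \cite{FTT.desc} brought the Cuntz semigroup into this framework by coding countably based $\Cu$-semigroups and proving that $A\mapsto\Cu(A)$ is Borel.  The complexity of the resulting isomorphism relation was left undetermined.  In the reducibility diagram of Farah's 2014 ICM address \cite[Section 3]{Farah}, it appears above the complete orbit equivalence relation and below isomorphism of separable Banach spaces, which is complete among all analytic equivalence relations \cite{FLR}.  The descriptive set theory of $K$-theory and $KK$-theory has since advanced (see, for instance, \cite{Kania, PST}), but to our knowledge this gap has not been narrowed.  The method of \cite{EFPRTT} concerns metric structures and does not directly apply.  A $\Cu$-semigroup comes with no metric, its natural topology is not Hausdorff, and an isomorphism need not preserve the countable set used to code it.

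We close the gap.

\begin{maintheorem}\label{mthm:complete}
Isomorphism of countably based $\Cu$-semigroups is a complete orbit equivalence relation.  So is the relation $\Cu(A)\cong\Cu(B)$ between separable \cstar-algebras.
\end{maintheorem}

Thus Cuntz semigroups are exactly as hard to classify as \cstar-algebras, and they can be classified in a Borel way by compact metric spaces or by Choquet simplices.  It also follows that the separable \cstar-algebras with a prescribed Cuntz semigroup form a Borel set.

For the semigroups of \cstar-algebras, the reduction has a concrete description.  Call a nonempty norm-closed set $Z\subseteq A\otimes\cpt$ a \emph{multiplicative ideal} if $bxb'\in Z$ for all $x\in Z$ and $b,b'\in A\otimes\cpt$; closure under addition is not required.  Let $\Sigma(A)$ be the set of functions $\dist(\cdot,Z)$, for $Z$ a multiplicative ideal, with the topology of pointwise convergence.  Say that $(\lambda,\mu,\nu)\in\Sigma(A)^3$ is a \emph{Ky Fan triple} if
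\[
\nu(x+y)\leq\lambda(x)+\mu(y)\qquad\text{for all }x,y\in A\otimes\cpt.
\]
When $A=\C$, the nonzero members of $\Sigma(A)$ are the singular values $s_1,s_2,\ldots$, and $(s_m,s_n,s_l)$ is a Ky Fan triple precisely when $l\geq m+n-1$.

\begin{maintheorem}\label{mthm:singular}
For every separable \cstar-algebra $A$, the space $\Sigma(A)$ is compact and metrizable, and its Ky Fan triples form a closed set.  The isomorphisms $\Cu(A)\to\Cu(B)$ are in natural bijection with the homeomorphisms $\Sigma(A)\to\Sigma(B)$ that carry the Ky Fan triples onto the Ky Fan triples.
\end{maintheorem}

This passage is effective.  A presentation of $A$, that is, a generating sequence, is \emph{computably enumerable} (c.e.) if an algorithm lists the strict rational upper bounds for the norms of rational $*$-polynomials in the generators.  Presentations of $\Cu$-semigroups are defined in Subsection \ref{subsec:pres}.

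\begin{maintheorem}\label{mthm:effective}
From a c.e. presentation of a \cstar-algebra $A$, one can compute a c.e. presentation of $\Cu(A)$, as well as effectively closed copies of $\Sigma(A)$ and of its set of Ky Fan triples inside $[0,1]^\N$ and $([0,1]^\N)^3$ respectively.
\end{maintheorem}

Classification results often use the Cuntz semigroup together with further data, such as a scale, a group action, or morphisms to other $\Cu$-semigroups.  Our upper bound survives these additions; see Definition \ref{def:family} for the terminology.

\begin{maintheorem}\label{mthm:general}
For any Borel family of structures, each consisting of countably many countably based domains and countably many continuous operations between them, isomorphism is Borel reducible to an orbit equivalence relation.
\end{maintheorem}

Several ingredients of the proof are known.  That a domain can be recovered from its lattice of closed sets is due to Lawson \cite{Lawson} and Hoffmann \cite{Hoffmann}, and the compact topology we place on this lattice is that of Fell \cite{Fell}.  Representing such lattices by means of chains goes back to Raney \cite{Raney}, and paths in $\Cu$-semigroups were developed by Antoine, Perera, and Thiel \cite{APT.biv}.  Compact metrizable structures were introduced as classifying objects by Rosendal and Zielinski \cite{RZ}.  The counterpart of the first assertion of Main Theorem \ref{mthm:effective} for $K_0$ is a theorem of Eagle, Goldbring, McNicholl, and Miller \cite{EGMM}.  We use their result on matrix amplifications, and we certify comparisons by strict norm inequalities, as they do for Murray--von Neumann equivalence.  What we add is an explicit list of closed conditions, read off from a presentation, that cuts out the lattice of closed sets and all of its operations inside the Hilbert cube.

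Section \ref{sec:prelim} collects background on domains and Borel reducibility.  Section \ref{sec:Cu} produces presentations and codes for Cuntz semigroups.  In Section \ref{sec:dual} we construct the compact structure and prove Main Theorems \ref{mthm:singular} and \ref{mthm:effective}, and in Section \ref{sec:iso} we deduce Main Theorems \ref{mthm:complete} and \ref{mthm:general}.  An appendix shows that the upper bound fails for ordered monoids that satisfy every axiom of a $\Cu$-semigroup except (O2).

Only basic \cstar-algebra theory and descriptive set theory are presupposed.  General references are \cite{APT} for Cuntz semigroups, \cite{GHK} for domains, \cite{Keimel} for the relation between the two, and \cite{Gao, Kechris} for descriptive set theory.

Every \cstar-algebra below is separable; units are not required.

\section{Preliminaries}\label{sec:prelim}

\subsection{Domains and $\Cu$-semigroups}

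Let $S$ be a partially ordered set in which every increasing sequence has a supremum.  We write $x\ll y$ if, for every increasing sequence $(y_n)$ with $y\leq\sup_n y_n$, there is $n$ with $x\leq y_n$.  Note that $x\ll y$ implies $x\leq y$, and that $x'\leq x\ll y\leq y'$ implies $x'\ll y'$.  A sequence $(x_n)$ is \emph{rapidly increasing} if $x_n\ll x_{n+1}$ for all $n$; in that case $x_n\ll\sup_m x_m$ for all $n$.

\begin{definition}
A \emph{basis} of $S$ is a countable set $D\subseteq S$ such that each element of $S$ is the supremum of a rapidly increasing sequence from $D$.  If $S$ is nonempty and has a basis, we call $S$ a \emph{countably based domain}, or simply a \emph{domain}.
\end{definition}

\begin{definition}
A \emph{$\Cu$-semigroup} is a commutative monoid, with a translation-invariant partial order in which $0$ is the least element, that satisfies the following axioms.
\begin{enumerate}
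\item[(O1)] Every increasing sequence has a supremum.
\item[(O2)] Every element is the supremum of a rapidly increasing sequence.
\item[(O3)] If $x'\ll x$ and $y'\ll y$, then $x'+y'\ll x+y$.
\item[(O4)] If $(x_n)$ and $(y_n)$ are increasing, then $\sup_n(x_n+y_n)=\sup_nx_n+\sup_ny_n$.
\end{enumerate}
It is \emph{countably based} (``countably determined'' in \cite{FTT.desc}) if it has a basis.  An \emph{isomorphism} of $\Cu$-semigroups is an additive order isomorphism.
\end{definition}

A subset of a domain $S$ is \emph{closed} if it is downward closed and contains the supremum of each of its increasing sequences.  We let $\F(S)$ denote the family of closed sets, including $\emptyset$.  It is stable under arbitrary intersections and finite unions, and it contains $\down x=\{y : y\leq x\}$ for every $x$.  A closed set is \emph{irreducible} if it is nonempty and is not the union of two strictly smaller closed sets.

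The next lemma is standard (see \cite{GHK}).  Since our definitions are phrased with sequences, we supply the proof.

\begin{lemma}\label{lm:domain}
Let $S$ be a domain with basis $D$.
\begin{enumerate}
\item If $x\ll y$, then $x\ll d\ll y$ for some $d\in D$.
\item For each $x$, the set $F_x=\{y : x\not\ll y\}$ is closed.
\item If $y$ lies in the smallest closed set containing $E\subseteq S$, and $x\ll y$, then $x\ll e$ for some $e\in E$.
\item The irreducible closed sets are exactly the sets $\down x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $y=\sup_nd_n$ with $(d_n)$ rapidly increasing in $D$.  Then $x\leq d_n$ for some $n$, and $d=d_{n+1}$ works.

For (2), it is clear that $F_x$ is downward closed.  If $(y_n)$ is increasing and $x\ll\sup_ny_n$, take $d$ with $x\ll d\ll\sup_ny_n$.  Then $d\leq y_n$ for some $n$, so $y_n\notin F_x$.

If (3) failed, we would have $E\subseteq F_x$, whence $y\in F_x$ by (2).

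For (4), the sets $\down x$ are plainly irreducible.  Suppose $C$ is irreducible, and let
\[
I=\{d\in D : d\ll y\text{ for some }y\in C\}.
\]
This is a nonempty subset of $C$.  If $d,e\in I$, then $C$ is contained in neither $F_d$ nor $F_e$, and hence not in $F_d\cup F_e$.  So there is $y\in C$ with $d,e\ll y$.  A sufficiently late term of a rapidly increasing sequence in $D$ with supremum $y$ is then an upper bound of $d$ and $e$ in $I$.  Thus $I$ is countable and directed, and it has a cofinal increasing sequence.  The supremum $x$ of this sequence lies in $C$.  Every member of $C$ is a supremum of members of $I$, so $C=\down x$.
\end{proof}

It costs nothing to allow operations other than addition.  A \emph{signature} $L$ consists of countably many sorts and countably many function symbols $f:\sigma_1\times\cdots\times\sigma_n\to\sigma_0$, where $n\geq0$ and the $\sigma_m$ are sorts.  We always include a symbol $\id_\sigma:\sigma\to\sigma$ for each sort, to be interpreted as the identity.

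\begin{definition}\label{def:family}
An \emph{$L$-domain} $S$ consists of a domain $S_\sigma$ for each sort and a map $f:S_{\sigma_1}\times\cdots\times S_{\sigma_n}\to S_{\sigma_0}$ for each function symbol.  Each $f$ is required to be \emph{continuous}, that is, to preserve the order and the suprema of increasing sequences.  An \emph{isomorphism} of $L$-domains is a family of order isomorphisms, one for each sort, that commutes with the operations.

A family $(S^\xi)_{\xi\in X}$ of $L$-domains indexed by a standard Borel space is a \emph{Borel family} if each sort of each $S^\xi$ has a basis $\{d^\xi_i : i\in\N\}$ such that all of the sets
\[
\{\xi : d^\xi_i\ll d^\xi_j\}\qquad\text{and}\qquad\{\xi : d^\xi_k\leq f(d^\xi_{i_1},\ldots,d^\xi_{i_n})\}
\]
are Borel.
\end{definition}

Here and below, sorts are dropped from the notation when the context determines them.  A countably based $\Cu$-semigroup is an $L$-domain for the one-sorted signature $\{\id,+\}$.

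\subsection{Orbit equivalence relations and compact structures}

By an \emph{orbit equivalence relation} we mean the orbit relation of a Borel action of a Polish group on a standard Borel space.  The relation $E_1$ is eventual equality of sequences in $(2^\N)^\N$.  We will use the following results.

\begin{fact}\label{fact:dst}
\
\begin{enumerate}
\item Every class of an orbit equivalence relation is Borel \cite[Theorem 15.14]{Kechris}.
\item $E_1$ is not Borel reducible to any orbit equivalence relation \cite{KL}.
\item Homeomorphism of compact metrizable spaces is a complete orbit equivalence relation \cite{Zielinski}.
\item Affine homeomorphism of metrizable Choquet simplices is a complete orbit equivalence relation \cite{Sabok}.
\end{enumerate}
\end{fact}

\begin{definition}
A \emph{compact $L$-structure} consists of a compact metrizable space $K_\sigma$ for each sort and a closed relation
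\[
R_f\subseteq K_{\sigma_1}\times\cdots\times K_{\sigma_n}\times K_{\sigma_0}
\]
for each function symbol $f$.  An \emph{isomorphism} is a family of homeomorphisms that carries each $R_f$ onto the corresponding relation.
\end{definition}

Let $\cube=[0,1]^\N$.  The compact $L$-structures with every $K_\sigma\subseteq\cube$ form a closed subset $\mathfrak{K}_L$ of a countable product of hyperspaces of compact sets.  A subset of $\cube^n$ is \emph{effectively closed} if its complement is the union of a c.e. family of basic open boxes with rational endpoints.

The following is due to Rosendal and Zielinski \cite{RZ}, extending an argument of Kechris and Solecki.  We repeat the short proof in order to cover several sorts.

\begin{proposition}\label{prop:RZ}
Isomorphism on $\mathfrak{K}_L$ is Borel reducible to an orbit equivalence relation.
\end{proposition}

\begin{proof}
Identify $\cube$ with the face $\cube\times\{0\}$ of the Hilbert cube $\cube'=\cube\times[0,1]$.  Closed subsets of this face are $Z$-sets in $\cube'$, and by Anderson's theorem \cite{Anderson}, every homeomorphism between $Z$-sets of a Hilbert cube extends to a homeomorphism of the cube.  The Polish group $\prod_\sigma\Homeo(\cube')$ acts continuously on the space of compact $L$-structures whose sorts are contained in $\cube'$.  By the extension property, two members of $\mathfrak{K}_L$ are isomorphic exactly when they lie in the same orbit.
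\end{proof}

\subsection{Presentations of domains}\label{subsec:pres}

Let $\D$ be the set of dyadic rationals in $(0,1)$.  The model for the next definition is the map $t\mapsto[(a-t)_+]$, so our paths decrease.

\begin{definition}
A \emph{path} in a domain $S$ is a map $p:\D\to S$ such that $p(t)\ll p(s)$ whenever $s<t$.  A sequence $(p_i)_{i\in\N}$ of paths is \emph{dense} if, whenever $x\ll y$, there are $i$ and $s<t$ with $x\leq p_i(t)$ and $p_i(s)\leq y$.
\end{definition}

By shrinking the interval $[s,t]$, we may always arrange that $x\ll p_i(t)$ and $p_i(s)\ll y$.

A \emph{statement} about a function symbol $f$ is a formal inequality
\begin{equation}\label{eq:statement}
p_k(t)\leq f\bigl(p_{i_1}(s_1),\ldots,p_{i_n}(s_n)\bigr),
\end{equation}
where $k,i_1,\ldots,i_n\in\N$ and $t,s_1,\ldots,s_n\in\D$.  A \emph{weakening} of \eqref{eq:statement} is obtained by replacing $t$ with a strictly larger member of $\D$.  There are only countably many statements, so the sets of statements form a Cantor space.

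\begin{definition}
A \emph{presentation} of an $L$-domain consists of a dense sequence of paths in each sort and a set $\Delta$ of statements, called its \emph{diagram}, such that:
\begin{enumerate}
\item every statement in $\Delta$ is true;
\item every weakening of a true statement belongs to $\Delta$.
\end{enumerate}
When $L$ is finite, the presentation is \emph{c.e.} if $\Delta$ is c.e.
\end{definition}

The slack between (1) and (2) is what will allow us to enumerate a diagram for $\Cu(A)$.

\begin{lemma}\label{lm:paths}
If $(S^\xi)_{\xi\in X}$ is a Borel family of $L$-domains, then there is a Borel map $\xi\mapsto\Delta^\xi$ such that $\Delta^\xi$ is the diagram of a presentation of $S^\xi$.  In particular, every $L$-domain has a presentation.
\end{lemma}

\begin{proof}
Fix $\xi$ and a sort, with basis $(d_i)$.  For each pair $(i,j)$ with $d_i\ll d_j$, define a path $p$ by successive bisection.  Start with the auxiliary values $p(0)=d_j$ and $p(1)=d_i$.  If $u<v$ are adjacent points at some stage, let $p((u+v)/2)=d_k$ for the least $k$ with $p(v)\ll d_k\ll p(u)$; such a $k$ exists by Lemma \ref{lm:domain}(1).  To a pair with $d_i\not\ll d_j$, assign the path of the first pair for which the relation does hold.  Index the paths by a fixed enumeration of $\N^2$.

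If $x\ll y$, then $x\ll d_i\ll d_j\ll y$ for some $i$ and $j$, so the paths are dense.  Let $\Delta^\xi$ be the set of all true statements.  Whether a given statement belongs to $\Delta^\xi$ is decided by a terminating procedure that queries the Borel sets of Definition \ref{def:family}.  Hence $\xi\mapsto\Delta^\xi$ is Borel.
\end{proof}

\section{Computing $\Cu$}\label{sec:Cu}

In this section we obtain a presentation of $\Cu(A)$ from a presentation of $A$, and we specify the standard Borel space of $\Cu$-semigroups to which Main Theorem \ref{mthm:complete} refers.

\subsection{Cuntz comparison}

For positive $a,b\in A\otimes\cpt$, write $a\precsim b$ if $r_nbr_n^*\to a$ for some sequence $(r_n)$ in $A\otimes\cpt$.  The Cuntz semigroup $\Cu(A)$ is the associated partially ordered set of classes $[a]$, with $[a]+[b]=[a\oplus b]$.  Recall that $[a^2]=[a]$, that $a\leq b$ implies $a\precsim b$, and that $[a+b]\leq[a]+[b]$, with equality when $ab=0$.

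\begin{fact}\label{fact:cu}
Let $a,b\in A\otimes\cpt$ be positive and let $\epsilon>0$.
\begin{enumerate}
\item If $\norm{a-b}<\epsilon$, then $(a-\epsilon)_+\precsim b$ \cite[Proposition 2.2]{Rordam}.
\item $\Cu(A)$ is a countably based $\Cu$-semigroup, $[(a-\epsilon)_+]\ll[a]$, and $[a]=\sup_n[(a-1/n)_+]$ \cite{CEI, APT}.
\end{enumerate}
\end{fact}

A \emph{presentation} $A^\#$ of $A$ is a sequence that generates $A$.  Its \emph{rational points} are the values at the generators of the $*$-polynomials over $\Q(i)$ without constant term; we identify each with a code for the polynomial.  Put
\[
N(A^\#)=\{(\rho,q) : \rho\text{ is a rational point},\ q\in\Q,\ \norm{\rho}<q\}.
\]
The presentation is \emph{c.e.} if $N(A^\#)$ is c.e. (see \cite{Fox}).  The usual standard Borel space of \cstar-algebras is $\Gamma=\mathcal{B}(\ell^2)^\N$ \cite[Section 2]{FTT.desc}.  Its points are presentations of the algebras they generate, and $A^\#\mapsto N(A^\#)$ is a Borel map on $\Gamma$.

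A \emph{rational matrix} is a finite square matrix of rational points, regarded as an element of $A\otimes\cpt$.  Fix an effective list $(x_i)_{i\in\N}$ of the rational matrices with $x_0=0$.  Using functional calculus, set
\begin{equation}\label{eq:paths}
a_i=\min(x_i^*x_i,1)\qquad\text{and}\qquad p_i(t)=[(a_i-t)_+]\quad(t\in\D).
\end{equation}
The $a_i$ are dense in the set of positive contractions of $A\otimes\cpt$.

\begin{theorem}\label{thm:Cu.ce}
The maps $p_i$ are the paths of a presentation of $\Cu(A)$ whose diagram $\Delta(A^\#)$ is enumerated, by a single algorithm, from any enumeration of $N(A^\#)$.  In particular, $\Delta(A^\#)$ is c.e. when $A^\#$ is c.e., and $A^\#\mapsto\Delta(A^\#)$ is Borel on $\Gamma$.
\end{theorem}

\begin{proof}
For $s<t$ we have $(a_i-t)_+=((a_i-s)_+-(t-s))_+$, so $p_i$ is a path by Fact \ref{fact:cu}(2).  To check density, suppose $x\ll y=[a]$, where $a$ is a positive contraction.  Choose a dyadic $\epsilon\in(0,1/4)$ with $x\leq[(a-3\epsilon)_+]$, and then $i$ with $\norm{a-a_i}<\epsilon$.  Since $\norm{a-(a_i-2\epsilon)_+}<3\epsilon$, Fact \ref{fact:cu}(1) yields $x\leq p_i(2\epsilon)$ and $p_i(\epsilon)\leq y$.

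Each statement has the form $p_k(t)\leq[b]$, where $b$ is either $(a_i-s)_+$ or the block diagonal matrix $(a_i-s)_+\oplus(a_j-s')_+$.  Place it in $\Delta(A^\#)$ if there are $u<t$ in $\D$ and a rational matrix $r$ such that
\begin{equation}\label{eq:certificate}
\norm{(a_k-u)_+-rbr^*}<t-u.
\end{equation}
By Fact \ref{fact:cu}(1), this inequality gives $(a_k-t)_+\precsim rbr^*\precsim b$.  Thus every statement in $\Delta(A^\#)$ is true.  Conversely, suppose $p_k(u)\leq[b]$ is true and $t>u$.  Then \eqref{eq:certificate} holds for some $r\in A\otimes\cpt$, and hence for some rational matrix $r$.  So $\Delta(A^\#)$ is a diagram.

We must still enumerate the true instances of \eqref{eq:certificate}.  Matrix amplifications of c.e. presentations are c.e. \cite[Subsection 1.2]{EGMM}.  For the uniform version needed here, let $\norm{y}_1$ be the sum of the norms of the entries of $y\in M_n(A)$.  From $\norm{y}\leq\norm{y}_1\leq n^2\norm{y}$ we get
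\[
\norm{y}=\inf_{m\geq1}\norm{(y^*y)^m}_1^{1/2m}.
\]
Hence the strict rational upper bounds for the norms of rational matrices can be enumerated from $N(A^\#)$.  Now $(a_i-s)_+=g(x_i^*x_i)$ for a rational piecewise linear function $g$ with $g(0)=0$.  Once an upper bound for $\norm{x_i}$ has appeared, we can approximate $g$ on the spectrum of $x_i^*x_i$, to any prescribed accuracy, by rational polynomials without constant term.  We can therefore compute rational matrices $c_l$ within $2^{-l}$ of $(a_k-u)_+-rbr^*$.  Finally, \eqref{eq:certificate} holds if and only if $\norm{c_l}<t-u-2^{-l}$ for some $l$.
\end{proof}

\subsection{The space of $\Cu$-semigroups}

We code abstract $\Cu$-semigroups as in \cite[Section 4.2]{FTT.desc}, except that we permit repetitions.

\begin{definition}
Let $\oplus$ be a binary operation on $\N$, and let $\lesssim$ and $\prec$ be binary relations on $\N$.  The triple $(\oplus,\lesssim,\prec)$ is a \emph{code} for a $\Cu$-semigroup $S$ if $S$ has a basis $\{d_i : i\in\N\}$ such that
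\[
d_{i\oplus j}=d_i+d_j,\qquad i\lesssim j\iff d_i\leq d_j,\qquad i\prec j\iff d_i\ll d_j.
\]
We let $\codes$ denote the set of all codes.
\end{definition}

Every countably based $\Cu$-semigroup has a code, since the subsemigroup generated by a basis is a basis.  The authors of \cite{FTT.desc} work in a space that also contains triples which code nothing, and they remark that it is unclear how to define a standard Borel space of the genuine codes.  This can be done with the axioms for $\mathrm{W}$-semigroups from \cite[Chapters 2 and 3]{APT}.

\begin{proposition}\label{prop:codes}
The set $\codes$ is Borel, and a code determines its $\Cu$-semigroup up to isomorphism.
\end{proposition}

\begin{proof}
Consider the following Borel conditions on a triple.
\begin{enumerate}
\item $\lesssim$ is a preorder and $\oplus$ is monotone.  Modulo the equivalence associated with $\lesssim$, the operation $\oplus$ is associative and commutative, with a neutral element $o$ that is least.
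\item $o\prec o$; $i\prec j$ implies $i\lesssim j$; and $i'\lesssim i\prec j\lesssim j'$ implies $i'\prec j'$.
\item If $i,i'\prec j$, then $i,i'\prec k\prec j$ for some $k$.
\item If every $k\prec i$ satisfies $k\prec j$, then $i\lesssim j$.
\item If $i'\prec i$ and $j'\prec j$, then $i'\oplus j'\prec i\oplus j$.
\item If $k\prec i\oplus j$, then $k\prec i'\oplus j'$ for some $i'\prec i$ and $j'\prec j$.
\end{enumerate}
Every code satisfies them, by (O1)--(O4) and Lemma \ref{lm:domain}.

Conversely, assume (1)--(6).  Let $S$ be the set, ordered by inclusion, of all nonempty $I\subseteq\N$ that are downward closed for $\lesssim$ and in which any two elements have a common $\prec$-upper bound.  By (2) and (3), $d_i=\{k : k\prec i\}$ belongs to $S$.  Suprema of increasing sequences in $S$ are unions, and each $I\in S$ equals $\bigcup_nd_{i_n}$ for some sequence $i_0\prec i_1\prec\cdots$ in $I$.  It follows that $I\ll J$ if and only if $I\subseteq d_j$ for some $j\in J$, and that the $d_i$ form a basis.  By (2) and (4), $d_i\subseteq d_j$ is equivalent to $i\lesssim j$, and so $d_i\ll d_j$ is equivalent to $i\prec j$.

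Define
\[
I+J=\{k : k\prec i\oplus j\text{ for some }i\in I\text{ and }j\in J\}.
\]
By (5), this set contains $i\oplus j$ for all $i\in I$ and $j\in J$, and it belongs to $S$.  By (6), $d_i+d_j=d_{i\oplus j}$.  These two observations give (O3).  Addition preserves increasing unions, so (O4) holds and the monoid laws pass from the basis to $S$.  Thus the triple is a code for $S$.  If it is also a code for $S'$, with basis $(d'_i)$, then $x\mapsto\{i : d_i'\ll x\}$ is an isomorphism $S'\to S$ whose inverse is $I\mapsto\sup_{i\in I}d_i'$.
\end{proof}

The semigroups coded by the points of $\codes$ thus form a Borel family.  Moreover, there is a Borel map $\Gamma\to\codes$ that sends $A^\#$ to a code for $\Cu(A)$; this is \cite[Theorem 1.1(ii)]{FTT.desc}.  In our notation, one lists the finite direct sums $b_n$ of the elements $(a_i-t)_+$ and takes $d_n=[b_n]$.  These classes form a basis because the paths \eqref{eq:paths} are dense.  We have $d_m\leq d_n$ if and only if $\inf_r\norm{b_m-rb_nr^*}=0$, the infimum being over rational matrices, and $d_m\ll d_n$ if and only if $b_m\precsim(b_n-\epsilon)_+$ for some rational $\epsilon>0$.  Both conditions are Borel.

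\section{Computing the compact dual}\label{sec:dual}

We now attach to each $L$-domain a structure that is a complete invariant and does not depend on any choices.  We then use a presentation to show that this structure is compact and to locate a copy of it in the Hilbert cube.

\subsection{The space of closed sets}

For a domain $S$, the \emph{Fell topology} on $\F(S)$ is generated by the sets
\[
U_x=\{C : x\notin C\}\qquad\text{and}\qquad V_x=\{C : x\ll y\text{ for some }y\in C\},
\]
where $x\in S$.

\begin{definition}
The \emph{dual} $\widehat{S}$ of an $L$-domain $S$ consists of the spaces $\F(S_\sigma)$, with their Fell topologies, and the relations
\[
R_f=\{(C_1,\ldots,C_n,C_0) : f(C_1\times\cdots\times C_n)\subseteq C_0\}.
\]
\end{definition}

Observe that $R_{\id}$ is inclusion.

\begin{proposition}\label{prop:dual}
Let $S$ and $T$ be $L$-domains.  If $\phi:S\to T$ is an isomorphism, then $C\mapsto\phi(C)$ is a homeomorphism in each sort and carries each relation of $\widehat{S}$ onto the corresponding relation of $\widehat{T}$.  Conversely, every family of bijections $\Phi:\F(S_\sigma)\to\F(T_\sigma)$ that carries the relations of $\widehat{S}$ onto those of $\widehat{T}$ arises in this way from a unique $\phi$.
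\end{proposition}

\begin{proof}
The first assertion holds because $\widehat{S}$ is defined from the order and the operations alone.

Suppose $\Phi$ is given.  It is an order isomorphism for inclusion.  Since $\emptyset$ is the least closed set and the union of two closed sets is their join, $\Phi$ and $\Phi^{-1}$ preserve irreducibility.  By Lemma \ref{lm:domain}(4), there is in each sort a unique order isomorphism $\phi$ with $\Phi(\down x)=\down\phi(x)$.  Because $x\in C$ is equivalent to $\down x\subseteq C$, we have $\Phi(C)=\phi(C)$ for every closed $C$.  Finally, monotonicity of $f$ gives
\[
f(x_1,\ldots,x_n)\leq y\iff(\down x_1,\ldots,\down x_n,\down y)\in R_f.
\]
Hence $f(\phi(x_1),\ldots,\phi(x_n))$ and $\phi(f(x_1,\ldots,x_n))$ have the same upper bounds, and so they are equal.
\end{proof}

\subsection{Coordinates}

The following definition makes sense for an arbitrary set of statements.

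\begin{definition}\label{def:K}
Let $\Delta$ be a set of statements.  A tuple $(z^1,\ldots,z^n,w)\in\cube^{n+1}$ \emph{respects} the statement \eqref{eq:statement} if
\[
\bigl(z^m_{i_m}<s_m\text{ for all }m=1,\ldots,n\bigr)\ \Longrightarrow\ w_k\leq t.
\]
Let $K_\sigma(\Delta)$ be the set of $z\in\cube$ such that $(z,z)$ respects every statement about $\id_\sigma$ in $\Delta$.  Let $R_f(\Delta)$ be the set of tuples in
\[
K_{\sigma_1}(\Delta)\times\cdots\times K_{\sigma_n}(\Delta)\times K_{\sigma_0}(\Delta)
\]
that respect every statement about $f$ in $\Delta$.  We write $K(\Delta)$ for the resulting structure.
\end{definition}

\begin{lemma}\label{lm:K.borel}
For every $\Delta$, we have $K(\Delta)\in\mathfrak{K}_L$, and the map $\Delta\mapsto K(\Delta)$ is Borel.  If $L$ is finite and $\Delta$ is c.e., then the sets $K_\sigma(\Delta)$ and $R_f(\Delta)$ are effectively closed, uniformly in an index for $\Delta$.
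\end{lemma}

\begin{proof}
The tuples that fail to respect a given statement form an open box with rational endpoints, which can be read off from the statement.  This proves the first and last assertions.

Let $P(\Delta)$ be one of the sets $K_\sigma(\Delta)$ or $R_f(\Delta)$.  It is the directed intersection of the compact sets $P(\Delta_0)$ over the finite $\Delta_0\subseteq\Delta$.  So, for open $O$, we have $P(\Delta)\subseteq O$ if and only if $P(\Delta_0)\subseteq O$ for some finite $\Delta_0\subseteq\Delta$.  This is an open condition on $\Delta$.  The sets $\{P : P\subseteq O\}$ generate the Borel structure of the hyperspace, whence $\Delta\mapsto P(\Delta)$ is Borel.
\end{proof}

For the rest of this subsection, fix a presentation of an $L$-domain $S$, with paths $p_i$ and diagram $\Delta$.  For a closed set $C$ in any sort, define $z(C)\in\cube$ by
\[
z_i(C)=\inf\{t\in\D : p_i(t)\in C\},
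\]
where $\inf\emptyset=1$.  As $C$ is downward closed, for $t\in\D$ we have
\begin{equation}\label{eq:z}
z_i(C)<t\ \Longrightarrow\ p_i(t)\in C\ \Longrightarrow\ z_i(C)\leq t.
\end{equation}

\begin{lemma}\label{lm:relations}
For closed sets $C_0,\ldots,C_n$ of the appropriate sorts, we have $f(C_1\times\cdots\times C_n)\subseteq C_0$ if and only if $(z(C_1),\ldots,z(C_n),z(C_0))$ respects every statement about $f$ in $\Delta$.
\end{lemma}

\begin{proof}
Assume the inclusion holds.  Suppose that \eqref{eq:statement} belongs to $\Delta$ and that $z_{i_m}(C_m)<s_m$ for all $m$.  By \eqref{eq:z}, $p_{i_m}(s_m)\in C_m$ for all $m$, so the right side of \eqref{eq:statement} lies in $C_0$.  The statement is true, so $p_k(t)\in C_0$, and therefore $z_k(C_0)\leq t$.

For the converse, let $x_m\in C_m$ for $m=1,\ldots,n$.  Since $C_0$ is closed, it suffices to show that each $y\ll f(x_1,\ldots,x_n)$ lies in $C_0$.  By density, there are $k$ and $t<t''$ with
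\[
y\leq p_k(t'')\qquad\text{and}\qquad p_k(t)\ll f(x_1,\ldots,x_n).
\]
Writing each $x_m$ as the supremum of a rapidly increasing sequence and using the continuity of $f$, we find $x_m'\ll x_m$ with $p_k(t)\leq f(x_1',\ldots,x_n')$.  By density again, there are $i_m$ and $r_m<s_m$ with $x_m'\leq p_{i_m}(s_m)$ and $p_{i_m}(r_m)\leq x_m$.  With these choices \eqref{eq:statement} is true, and $z_{i_m}(C_m)\leq r_m<s_m$ for all $m$.

Pick $t'\in\D$ with $t<t'<t''$.  The weakening of \eqref{eq:statement} to $t'$ belongs to $\Delta$, so our assumption gives $z_k(C_0)\leq t'<t''$.  By \eqref{eq:z}, $p_k(t'')\in C_0$, whence $y\in C_0$.
\end{proof}

We come to the central result of the section.

\begin{theorem}\label{thm:coordinates}
In each sort, $z$ is a homeomorphism of $\F(S_\sigma)$ onto $K_\sigma(\Delta)$, and these homeomorphisms carry $R_f$ onto $R_f(\Delta)$ for every $f$.  Consequently, $\widehat{S}$ is a compact $L$-structure isomorphic to $K(\Delta)$.
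\end{theorem}

\begin{proof}
By Lemma \ref{lm:relations} for $f=\id_\sigma$, we have $C\subseteq C'$ if and only if $(z(C),z(C'))$ respects the statements about $\id_\sigma$ in $\Delta$.  Taking $C=C'$ shows that $z(C)\in K_\sigma(\Delta)$.  It then follows that $z(C)=z(C')$ implies both $C\subseteq C'$ and $C'\subseteq C$, so $z$ is injective.

We next show that $z$ is onto.  Given $w\in K_\sigma(\Delta)$, let $C$ be the smallest closed set containing
\[
E=\{p_i(s) : i\in\N,\ s\in\D,\ w_i<s\}.
\]
By \eqref{eq:z}, $z_k(C)\leq w_k$ for all $k$.  For the reverse inequality, suppose $p_k(t)\in C$, and let $t<t'<t''$ in $\D$.  Since $p_k(t')\ll p_k(t)$, Lemma \ref{lm:domain}(3) provides $i$ and $s$ with $w_i<s$ and $p_k(t')\leq p_i(s)$.  The weakening $p_k(t'')\leq p_i(s)$ belongs to $\Delta$ and is respected by $(w,w)$, so $w_k\leq t''$.  Letting $t''$ decrease to $t$ gives $w_k\leq t$.  Taking the infimum over such $t$, we obtain $w_k\leq z_k(C)$; if there is no such $t$, this holds because $z_k(C)=1$.  Hence $z(C)=w$.

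Lemma \ref{lm:relations} now shows that $R_f$ is carried onto $R_f(\Delta)$, and only the topologies remain to be compared.  For $u\in(0,1)$, it follows from \eqref{eq:z} that
\[
\{C : z_i(C)>u\}=\bigcup_{t>u}U_{p_i(t)}\qquad\text{and}\qquad\{C : z_i(C)<u\}=\bigcup_{t<u}V_{p_i(t)},
\]
where $t$ ranges over $\D$.  Thus $z$ is continuous.

Suppose $C\in U_x$.  As $C$ is closed, some $x'\ll x$ lies outside $C$.  Choose $i$ and $s<t$ with $x'\leq p_i(t)$ and $p_i(s)\leq x$.  Then $z_i(C)\geq t>s$.  Every $C'$ with $z_i(C')>s$ omits $p_i(s)$, and hence belongs to $U_x$.

Suppose instead that $C\in V_x$, say $x\ll y\in C$.  Choose $i$ and $s<t$ with $x\ll p_i(t)$ and $p_i(s)\leq y$.  Then $z_i(C)\leq s<t$.  Every $C'$ with $z_i(C')<t$ contains $p_i(t)$, and hence belongs to $V_x$.  So $z(U_x)$ and $z(V_x)$ are open in $K_\sigma(\Delta)$, as required.
\end{proof}

Combining this theorem with Proposition \ref{prop:dual} gives the following.

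\begin{corollary}\label{cor:reduction}
If $\Delta$ and $\Delta'$ are diagrams of presentations of $L$-domains $S$ and $S'$, then $S\cong S'$ if and only if $K(\Delta)\cong K(\Delta')$.
\end{corollary}

\subsection{Singular values}

We now identify the dual of $\Cu(A)$ in terms of $A$.  For $x\in A\otimes\cpt$ and $t>0$, let $x^{(t)}=xg_t(|x|)$, where $g_t(\alpha)=(1-t/\alpha)_+$ and $g_t(0)=0$.  Then
\begin{equation}\label{eq:cutdown}
|x^{(t)}|=(|x|-t)_+\qquad\text{and}\qquad\norm{x-x^{(t)}}\leq t.
\end{equation}
We need a version of Fact \ref{fact:cu}(1) for elements that are not positive.

\begin{lemma}\label{lm:perturb}
If $x,y\in A\otimes\cpt$ and $\norm{x-y}<t$, then $(|x|-t)_+\precsim y^*y$.
\end{lemma}

\begin{proof}
Put $c=(|x|-t)_+$ and $v=x-y$, and choose $\eta>0$ so that $\delta=t^2-(1+\eta)\norm{v}^2$ is positive.  We have
\[
x^*x\leq(1+\eta)v^*v+(1+\eta^{-1})y^*y\qquad\text{and}\qquad t^2c^2\leq cx^*xc.
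\]
Therefore $\delta c^2\leq(1+\eta^{-1})cy^*yc$, and the claim follows.
\end{proof}

For a nonempty closed set $C\subseteq\Cu(A)$, let
\[
Z_C=\{x\in A\otimes\cpt : [x^*x]\in C\}\qquad\text{and}\qquad\lambda_C=\dist(\cdot,Z_C).
\]
Part (1) below parallels the familiar formula for generalized $s$-numbers in semifinite von Neumann algebras \cite{FK}.

\begin{proposition}\label{prop:singular}
Let $C$, $C'$, and $C''$ range over the nonempty closed subsets of $\Cu(A)$.
\begin{enumerate}
\item $\lambda_C(x)=\inf\{t>0 : [(|x|-t)_+]\in C\}$ for all $x\in A\otimes\cpt$.
\item The map $C\mapsto Z_C$ is a bijection onto the set of multiplicative ideals.
\item $C+C'\subseteq C''$ if and only if $Z_C+Z_{C'}\subseteq Z_{C''}$, if and only if $(\lambda_C,\lambda_{C'},\lambda_{C''})$ is a Ky Fan triple.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), the inequality $\leq$ follows from \eqref{eq:cutdown}, and $\geq$ follows from Lemma \ref{lm:perturb}.

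For (2), if $\lambda_C(x)=0$, then (1) and Fact \ref{fact:cu}(2) give $[x^*x]=[|x|]\in C$.  So $Z_C$ is norm closed.  It is a multiplicative ideal because $(bxb')^*(bxb')\precsim x^*x$.  Every class has the form $[x^*x]$, so $Z_C$ determines $C$.

Now let $Z$ be any multiplicative ideal.  We claim that if $x\in Z$ and $y^*y\precsim x^*x$, then $y\in Z$.  Indeed, $y^*y$ is a limit of elements $(rx^*)xr^*$, so $y^*y\in Z$.  The function $h(\alpha)=g_t(\alpha)^{1/2}/\alpha$ vanishes near $0$, and
\[
y^{(t)}=yh(|y|)\cdot y^*y\cdot h(|y|)\in Z.
\]
Letting $t\to0$ proves the claim.  Thus $C=\{[x^*x] : x\in Z\}$ is downward closed, and $Z=\{y : [y^*y]\in C\}$.  If $[y^*y]$ is the supremum of an increasing sequence in $C$, then $[(|y|-t)_+]\in C$ for all $t>0$ by Fact \ref{fact:cu}(2).  Hence each $y^{(t)}$ lies in $Z$, and so does $y$.  Therefore $C$ is closed and $Z=Z_C$.

For (3), the inequality $(x+y)^*(x+y)\leq2(x^*x+y^*y)$ shows that the first condition implies the second.  The converse holds because any two classes have orthogonal positive representatives in $A\otimes\cpt$.  The second condition implies the third by the triangle inequality.  The third implies the second on taking $x\in Z_C$ and $y\in Z_{C'}$.
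\end{proof}

\begin{proof}[Proof of Main Theorems \ref{mthm:singular} and \ref{mthm:effective}]
Use the presentation of $\Cu(A)$ from Theorem \ref{thm:Cu.ce}, with diagram $\Delta$.  Since $a_0=0$, a closed set $C$ is nonempty if and only if $z_0(C)=0$.  By Theorem \ref{thm:coordinates}, $z$ maps the space of nonempty closed sets homeomorphically onto the compact set
\[
K^0=\{w\in K_\sigma(\Delta) : w_0=0\},
\]
where $\sigma$ is the unique sort.

By Proposition \ref{prop:singular}, $C\mapsto\lambda_C$ is a bijection from the nonempty closed sets onto $\Sigma(A)$, it identifies $R_+$ with the set of Ky Fan triples, and $\lambda_C(a_i)=z_i(C)$.  Each $\lambda_C$ is $1$-Lipschitz and positively homogeneous, and it satisfies $\lambda_C(x)=\lambda_C(|x|)$.  Pointwise convergence in $\Sigma(A)$ is therefore the same as convergence at every $a_i$.  Hence $\lambda\mapsto(\lambda(a_i))_{i}$ is a homeomorphism of $\Sigma(A)$ onto $K^0$ that carries the Ky Fan triples onto $R_+(\Delta)\cap(K^0)^3$.  This proves the first assertion of Main Theorem \ref{mthm:singular}.  Together with Theorem \ref{thm:Cu.ce} and Lemma \ref{lm:K.borel}, it also proves Main Theorem \ref{mthm:effective}.

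For nonempty closed sets, $C\subseteq C''$ holds if and only if $C+C'\subseteq C''$ for some nonempty closed $C'$, because $\{0\}$ is closed and every such $C'$ contains $0$.  So a bijection $\Sigma(A)\to\Sigma(B)$ that carries Ky Fan triples onto Ky Fan triples also preserves and reflects inclusion of the corresponding closed sets.  After we extend it by $\emptyset\mapsto\emptyset$, it carries $R_{\id}$ and $R_+$ onto their counterparts.  The second assertion of Main Theorem \ref{mthm:singular} now follows from Proposition \ref{prop:dual}.
\end{proof}

\section{The isomorphism relation}\label{sec:iso}

\subsection{The upper bound}

All of the pieces are now in place.

\begin{theorem}\label{thm:upper}
Let $(S^\xi)_{\xi\in X}$ be $L$-domains indexed by a standard Borel space.  Suppose there is a Borel map $\xi\mapsto\Delta^\xi$ such that $\Delta^\xi$ is the diagram of a presentation of $S^\xi$.  Then the relation $S^\xi\cong S^\eta$ on $X$ is Borel reducible to an orbit equivalence relation.
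\end{theorem}

\begin{proof}
By Lemma \ref{lm:K.borel} and Corollary \ref{cor:reduction}, the map $\xi\mapsto K(\Delta^\xi)$ is a Borel reduction to isomorphism on $\mathfrak{K}_L$.  Apply Proposition \ref{prop:RZ}.
\end{proof}

Main Theorem \ref{mthm:general} follows from this theorem and Lemma \ref{lm:paths}.

\begin{remark}
The usual enrichments of a $\Cu$-semigroup fit into a signature as follows.  A distinguished element, such as the class of the unit, is an operation of arity $0$.  A distinguished closed subset, such as a scale or an ideal, is recorded by the indicator function of its complement, which is a continuous map to the two-element chain.  An action of a countable group is a countable set of unary operations, and the product of a $\Cu$-semiring is a binary operation.  A countable diagram of $\Cu$-semigroups and morphisms uses one sort for each object.
\end{remark}

\subsection{The lower bound}

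The lower bound in Main Theorem \ref{mthm:complete} is already recorded in \cite[Section 3]{Farah}.  We include an argument, which shows that it is attained on two small classes of algebras.

\begin{proposition}\label{prop:lower}
Every orbit equivalence relation is Borel reducible to the relation $\Cu(A)\cong\Cu(B)$ on $\Gamma$.  The reduction may be chosen to take its values among the unital commutative algebras, or among the simple unital approximately interval (AI) algebras.
\end{proposition}

\begin{proof}
For nonempty compact $X\subseteq\cube$, choose a dense sequence in $X$ in a Borel way \cite[Theorem 12.13]{Kechris}.  Evaluating the constant function $1$ and the coordinate functions along this sequence gives diagonal operators that generate a copy of $C(X)$.  Thus $X\mapsto C(X)$ is a Borel map into $\Gamma$.  By Proposition \ref{prop:singular}, the nonempty closed sets $C\subseteq\Cu(A)$ with $C+C\subseteq C$ correspond, in an order-preserving way, to the closed two-sided ideals of $A\otimes\cpt$.  So $\Cu(C(X))$ determines the lattice of open subsets of $X$, and hence determines $X$ up to homeomorphism.  Now apply Fact \ref{fact:dst}(3).

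For the second class, \cite[Section 5]{FTT.turb} provides a Borel map $T\mapsto A_T$ from metrizable Choquet simplices to simple unital AI algebras such that $K_0(A_T)$ is a subgroup of $\Q$, the trace simplex of $A_T$ is $T$, and $A_T\cong A_{T'}$ whenever $T\cong T'$.  By Fact \ref{fact:dst}(4), it suffices to recover $T$ from $\Cu(A_T)$.

Since $A_T$ has stable rank one, the elements $u\in\Cu(A_T)$ with $u\ll u$ are the classes of projections \cite{BC}, and they form a copy of $K_0(A_T)^+$.  So any nonzero such $u$ satisfies $mu=n[1]$ for some positive integers $m$ and $n$.  The functionals on $\Cu(A_T)$ form a topological cone that depends only on $\Cu(A_T)$, and those with value $1$ at $[1]$ form a copy of the trace simplex; see \cite[Theorem 4.4]{ERS} and \cite{Haagerup}.  Rescaling by $m/n$ shows that the functionals with value $1$ at $u$ also form a copy of $T$, whichever $u$ is chosen.
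\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm:complete}]
By Proposition \ref{prop:lower}, every orbit equivalence relation is Borel reducible to the relation $\Cu(A)\cong\Cu(B)$ on $\Gamma$.  The Borel map $\Gamma\to\codes$ described after Proposition \ref{prop:codes} reduces this relation to isomorphism on $\codes$.  By Main Theorem \ref{mthm:general}, isomorphism on $\codes$ is Borel reducible to an orbit equivalence relation.
\end{proof}

\subsection{Consequences}

Main Theorem \ref{mthm:complete} and Fact \ref{fact:dst} immediately yield the following.

\begin{corollary}\label{cor:consequences}
\
\begin{enumerate}
\item There is a Borel assignment of compact metrizable spaces to countably based $\Cu$-semigroups under which isomorphism corresponds exactly to homeomorphism.  The same holds for metrizable Choquet simplices and affine homeomorphism.
\item For each countably based $\Cu$-semigroup $S$, the codes for $S$ form a Borel subset of $\codes$, and the algebras $A$ with $\Cu(A)\cong S$ form a Borel subset of $\Gamma$.
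\item $E_1$ is not Borel reducible to isomorphism of countably based $\Cu$-semigroups.
\end{enumerate}
\end{corollary}

Every analytic equivalence relation, and in particular $E_1$, is Borel reducible to isomorphism of separable Banach spaces \cite{FLR}.  So (3) shows that the upper bound in \cite[Section 3]{Farah} is strict.

Because the dual is functorial, it also gives information about automorphisms.  (Metrics on sets of $\Cu$-morphisms are studied in \cite{CV}.)

\begin{corollary}
If $S$ is a countably based $\Cu$-semigroup, then $\Aut(S)$ is a Polish group in the topology of uniform convergence on $\F(S)$.  For every \cstar-algebra $A$, the natural homomorphism $\Aut(A)\to\Aut(\Cu(A))$ is continuous for the point-norm topology on $\Aut(A)$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:dual} and Theorem \ref{thm:coordinates}, $\Aut(S)$ is the stabilizer of two closed relations in the homeomorphism group of the compact metrizable space $\F(S)$.  It is therefore a closed subgroup of a Polish group.

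An automorphism $\alpha$ of $A$ fixes $\emptyset$ and acts on $\Sigma(A)$ by $\lambda\mapsto\lambda\circ(\alpha\otimes\id)^{-1}$.  If $\alpha_n\to\alpha$, then $(\alpha_n\otimes\id)^{-1}(a_i)\to(\alpha\otimes\id)^{-1}(a_i)$ for each $i$.  As every $\lambda$ is $1$-Lipschitz, the induced maps converge uniformly in each coordinate.
\end{proof}

\appendix
\section{Ordered monoids in general}

Axiom (O3) played no part in Theorem \ref{thm:upper}, whereas (O2) was used throughout.  We show here that (O2) cannot be replaced by the mere existence of a countable submonoid whose increasing sequences reach every element.  The examples are topologies on a fixed countable set, regarded as ordered monoids under union and inclusion.  Any topology satisfies (O1), (O3), and (O4).  If it has a countable base, then each open set is the supremum of an increasing sequence of finite unions of basic sets.

\begin{proposition}
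There are topologies $\tau_\xi$ on a countable set, for $\xi\in(2^\N)^\N$, with countable bases depending continuously on $\xi$, such that the ordered monoids $\tau_\xi$ and $\tau_\eta$ are isomorphic if and only if $\xi\mathrel{E_1}\eta$.  Hence isomorphism in this family is not Borel reducible to any orbit equivalence relation.
\end{proposition}

\begin{proof}
Identify $\N$ with $\N\times\N\times\{0,1\}$ by a fixed bijection.  Let $\mathcal{G}_\xi$ be the filter on $\N$ generated by the infinite sets
\[
B_n(\xi)=\{(k,m,\xi_k(m)) : k\geq n,\ m\in\N\}.
\]
If $B_n(\xi)\subseteq B_0(\eta)$, then $\xi_k=\eta_k$ for all $k\geq n$.  Conversely, the latter condition implies $B_l(\xi)=B_l(\eta)$ for all $l\geq n$.  Thus $\mathcal{G}_\xi=\mathcal{G}_\eta$ if and only if $\xi\mathrel{E_1}\eta$.

Let $Y$ consist of $\N$ and further points $v_0,v_1,\ldots$ and $\infty$.  Let $\tau_\xi$ be the topology on $Y$ with basic open sets
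\[
\{n\},\qquad W_n=\{v_n,0,\ldots,n\},\qquad\{\infty\}\cup B_n(\xi)\qquad(n\in\N).
\]
This topology depends only on $\mathcal{G}_\xi$, and
\begin{equation}\label{eq:filter}
\mathcal{G}_\xi=\{U\cap\N : \infty\in U\in\tau_\xi\}.
\end{equation}

Suppose $\Phi:\tau_\xi\to\tau_\eta$ is an order isomorphism.  In either topology, the atoms are the sets $\{n\}$, and an open set is finite exactly when it contains finitely many atoms.  The nonempty finite open sets that are neither atoms nor unions of two smaller open sets are the $W_n$, and $W_n$ contains exactly $n+1$ atoms.  So $\Phi$ fixes every $W_n$ and, by induction, every $\{n\}$.  It follows that $\Phi(U)\cap\N=U\cap\N$ for all $U$.  Moreover, $\Phi$ fixes $\bigcup_nW_n=Y\setminus\{\infty\}$, so $\infty\in U$ if and only if $\infty\in\Phi(U)$.  By \eqref{eq:filter}, $\mathcal{G}_\xi=\mathcal{G}_\eta$.

The last assertion follows from Fact \ref{fact:dst}(2).
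\end{proof}

\end{document}
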